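\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjecture}[thmA]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ho}{\mathring{h}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Mean curvature flow under the optimal pinching constant]
{Mean Curvature Flow in Spheres under the Optimal Pinching Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the pinching function in the convergence theorem of Lei and Xu for
the mean curvature flow of hypersurfaces in spheres. We also prove convergence
under a family of linear pinching conditions, each of which is sharp. It follows
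that a closed hypersurface of dimension $n\geqslant3$ in the unit sphere with
$|h|^2<2\sqrt{n-1}$ flows to a round point or to a totally geodesic sphere, as
conjectured by Liu, Xu, Ye and Zhao. For $n\geqslant15$ we prove the same in
every codimension. In these dimensions this turns the topological sphere theorem
of Lawson and Simons into a differentiable one, with the same optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Consider an immersion $F_0:M^n\to\Sp^{n+q}$ of a closed connected manifold into
the unit sphere. Its mean curvature flow is the maximal smooth solution
$F:M\times[0,T)\to\Sp^{n+q}$ of
\begin{equation}
\partial_tF=\vec H,\qquad F(\cdot,0)=F_0 .
\end{equation}
We write $M_t$ for the submanifold at time $t$, $h$ for its second fundamental
form, and $H$ and $\ho$ for the trace and the traceless part of $h$. The basic
convergence result is due to Huisken \cite{Hu} for $q=1$, and to Baker \cite{Ba}
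(see also \cite{BN}) for $q\geqslant2$.

\begin{thmA}\label{HB}
Let $n\geqslant3$ and $q=1$, or $n\geqslant4$ and $q\geqslant1$. If
$|h|^2<\frac1{n-1}|H|^2+2$ on $M_0$, then the flow converges to a round point in
finite time, or to a totally geodesic sphere as $t\to\infty$.
\end{thmA}

Any improvement is limited by the hypersurfaces
$\Sp^{n-1}(r)\times\Sp^1(\sqrt{1-r^2})$ with $r^2\leqslant\frac{n-1}n$. They
satisfy $|h|^2=\alpha(H^2)$, where
\[
\alpha(x)=n+\frac{n}{2(n-1)}x-\frac{n-2}{2(n-1)}\sqrt{x^2+4(n-1)x}.
\]
This function is strictly convex. Its minimum is $2\sqrt{n-1}$, attained at
$x_1=n\sqrt{n-1}-2(n-1)$. It appears in the following rigidity theorem of
Cheng--Nakagawa \cite{CN} and Xu \cite{Xu}.

\begin{thmA}\label{rigid}
A closed hypersurface of $\Sp^{n+1}$ with constant mean curvature and
$|h|^2\leqslant\alpha(H^2)$ has as its image a totally umbilical sphere, a
minimal Clifford hypersurface, or $\Sp^{n-1}(r)\times\Sp^1(\sqrt{1-r^2})$ with
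$r^2<\frac{n-1}n$.
\end{thmA}

In any codimension, an oriented closed submanifold is homeomorphic to a sphere if
$n\geqslant5$ and $|h|^2<2\sqrt{n-1}$ (Lawson--Simons \cite{LS}), or if
$n\geqslant4$ and $|h|^2<\alpha(|H|^2)$ (Shiohama--Xu \cite{SX}). The
corresponding conjectures for the flow go back to Liu, Xu, Ye and Zhao
\cite{LXYZ}; see \cite{LX1,LX2}.

\begin{conjecture}\label{conjC}
The conclusion of Theorem \ref{HB} holds if $|h|^2<\alpha(|H|^2)$ on $M_0$.
\end{conjecture}

\begin{conjecture}\label{conjD}
The conclusion of Theorem \ref{HB} holds if $|h|^2<2\sqrt{n-1}$ on $M_0$.
\end{conjecture}

Let $x_0$ be the unique positive solution of
$2x\alpha''(x)+\alpha'(x)=\frac3{n+2}$, and let $\beta$ be the second order
Taylor polynomial of $\alpha$ at $x_0$. Put $\gamma=\beta$ on $[0,x_0]$ and
$\gamma=\alpha$ on $[x_0,\infty)$. The main theorem of Lei and Xu \cite{LX1}
reads as follows.

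\begin{thmA}\label{LX}
Let $n\geqslant3$ and $q=1$. The conclusion of Theorem \ref{HB} holds if
$|h|^2<\gamma(H^2)$ on $M_0$.
\end{thmA}

One has $\frac95\sqrt{n-1}<\min\gamma\leqslant2\sqrt{n-1}$, with equality only
for $n=10$. In arbitrary codimension, Lei and Xu \cite{LX2} obtained the
constant $\frac{3n+3}{2n+6}\sqrt{n-1}$ for $n\geqslant6$, and Pu \cite{Pu}
obtained $\sqrt{2n}$ for $n\geqslant7$. Vogiatzi \cite{Vo} studied a related
condition which allows cylindrical singularities. Using the Ricci flow, Xu and
Zhao \cite{XZ} showed that the sphere in the Shiohama--Xu theorem is the
standard one when $n=4,5,6$.

To state our first result, put
\[
x_*=\begin{cases}x_0,&3\leqslant n\leqslant9,\\ x_1,&n\geqslant10,\end{cases}
\qquad s_*=\sqrt{x_*},
\]
and define
\begin{equation}\label{defG}
\Gamma(s)=\begin{cases}
\alpha(x_*)+2s_*\alpha'(x_*)(s-s_*)+\frac3{n+2}(s-s_*)^2,
   &0\leqslant s\leqslant s_*,\\
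\alpha(s^2),&s\geqslant s_*.
\end{cases}
\end{equation}
For $\xi>0$, let $\ell_\xi(x)=\alpha(\xi)+\alpha'(\xi)(x-\xi)$ be the tangent
line of $\alpha$ at $\xi$.

\begin{theorem}\label{main}
Let $F_0:M^n\to\Sp^{n+1}$, $n\geqslant3$, be a closed hypersurface. Assume that
either
\begin{enumerate}[\upshape(a)]
\item $|h|^2<\Gamma(|H|)$ on $M_0$, or
\item there is a constant $\xi>0$ such that $|h|^2<\ell_\xi(H^2)$ on $M_0$.
\end{enumerate}
Then the mean curvature flow converges to a round point in finite time, or to a
totally geodesic sphere as $t\to\infty$.
\end{theorem}

\begin{remark}
By Lemma \ref{Gam}, $\Gamma(|H|)\geqslant\gamma(H^2)$, with strict inequality
wherever $\gamma\neq\alpha$. So (a) improves Theorem \ref{LX} for every
$n\geqslant3$. For $n\geqslant10$ we have $\Gamma\geqslant2\sqrt{n-1}$. For
$n=10$, the values of $\gamma,\Gamma,\alpha$ at $0$ are $6.75$, $9$, $10$.
Scaling and lifting to a finite cover extend Theorem \ref{main} to the spherical
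space forms considered in \cite{LX1}.
\end{remark}

Since $\alpha=\sup_\xi\ell_\xi$, condition (b) differs from the hypothesis of
Conjecture \ref{conjC} only in that $\xi$ may not depend on the point. It
settles Conjecture \ref{conjD} for hypersurfaces of dimension $n\geqslant3$,
together with the global version of Conjecture \ref{conjC}.

\begin{corollary}\label{global}
The conclusion of Theorem \ref{main} holds for every closed hypersurface of
$\Sp^{n+1}$, $n\geqslant3$, with $\max|h|^2<\min\alpha(H^2)$. In particular it
holds if $|h|^2<2\sqrt{n-1}$.
\end{corollary}

In higher codimension we also use the norm $\|\ho\|=\max_{|e|=1}|\ho(e,e)|$,
which satisfies $\frac n{n-1}\|\ho\|^2\leqslant|\ho|^2$.

\begin{theorem}\label{high}
Let $F_0:M^n\to\Sp^{n+q}$ be a closed submanifold with $n\geqslant15$ and
$q\geqslant1$. Assume that for some constant $\tau_0\geqslant1$,
\begin{equation}\label{highcond}
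2|\ho|^2+(\tau_0-1)\frac n{n-1}\|\ho\|^2
<n+\Big(1-\frac{(n-2)^2}{4(n-1)\tau_0}\Big)\frac{|H|^2}n
\qquad\text{on }M_0 .
\end{equation}
Then the mean curvature flow converges to a round point in finite time, or to a
totally geodesic sphere as $t\to\infty$.
\end{theorem}

This proves Conjecture \ref{conjD} in all codimensions for $n\geqslant15$, and
gives an optimal differentiable sphere theorem.

\begin{corollary}\label{sphere}
Let $M^n$, $n\geqslant15$, be a closed submanifold of $\Sp^{n+q}$ with
\[
|h|^2<2\sqrt{n-1},
\]
or more generally with $|h|^2<\ell_\xi(|H|^2)$ for a constant $\xi>0$ such that
$\ell_\xi(0)\leqslant n/2$. Then the conclusion of Theorem \ref{high} holds, and
$M$ is diffeomorphic to the standard $n$-sphere.
\end{corollary}

For hypersurfaces we also classify the borderline case.

\begin{theorem}\label{weak}
Replace $<$ by $\leqslant$ in conditions {\upshape(a)} and {\upshape(b)} of
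Theorem \ref{main}. Then either its conclusion holds, or $F_0$ covers a
hypersurface $\Sp^{n-1}(r)\times\Sp^1(\sqrt{1-r^2})$ with $r^2<\frac{n-1}n$, and
the flow collapses to a great circle in finite time.
\end{theorem}

The product with $H^2=\xi$ gives equality in (b). Thus (b) is sharp for every
$\xi$, and the constant $2\sqrt{n-1}$ is optimal. For $n\geqslant10$, the
interval $[x_1,\infty)$ on which (a) agrees with Conjecture \ref{conjC} is the
largest possible for a condition preserved by the flow, by the next result.

\begin{proposition}\label{notpres}
Let $n\geqslant3$ and $0<\xi<x_1$. There is a closed hypersurface of $\Sp^{n+1}$
with $H^2>\xi$ and $|h|^2<\alpha(H^2)$ whose flow satisfies $H^2>\xi$ and
$|h|^2>\alpha(H^2)$ at some point at a positive time.
\end{proposition}

Conjecture \ref{conjC} in its pointwise form is not decided here. Neither is
Conjecture \ref{conjD} for $n=2$, or for $q\geqslant2$ and $n\leqslant14$.

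Our main observation is that the flow carries the condition
$|h|^2<\ell_\xi(H^2)$ to the same condition with a larger $\xi$. The point of
tangency reaches infinity in finite time, and the line is then the one in
Theorem \ref{HB}. In higher codimension the norm $\|\ho\|$ provides a negative
term which absorbs the additional reaction terms. Part (a) rests on a Kato
inequality that takes the gradient of the pinching quantity into account.

Several tools are borrowed. Pinching sets that vary with time or with a
parameter are familiar from the Ricci flow \cite{Ha,BW}, and refined Kato
inequalities go back to \cite{SSY}. Continuing $\alpha$ by a polynomial is the
idea of \cite{LX1}. In Euclidean space, Chow \cite{Ch} and Nguyen--Vogiatzi
\cite{NV} recently used other, time-independent, conditions involving
eigenvalues in higher codimension. Sections 4 and 5 follow the gradient estimate
of Huisken--Sinestrari \cite{HS} and blow-up arguments as in \cite{BN,Vo}. For
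the use of the maximum principle when $T=\infty$, compare \cite{LN,Vo}.

\section{Preservation of curvature pinching for hypersurfaces}

We first fix notation in any codimension:
\[
m=n-1,\qquad\kappa=\frac3{n+2},\qquad K=\frac{(n-2)^2}{4m},\qquad
\LL=\frac12(\partial_t-\Delta),
\]
\[
X=\frac{|H|^2}n,\qquad Y=|\ho|^2,\qquad Z=\frac nm\|\ho\|^2,\qquad
S=|h|^2=X+Y .
\]
Let $B_a=\langle\ho,\nu_a\rangle$ and $v_a=\langle H,\nu_a\rangle/\sqrt n$ in an
orthonormal normal frame $\{\nu_a\}$. Choose a unit normal $\nu_H$ with
$H=|H|\nu_H$, and put
\[
P=Y-|\langle\ho,\nu_H\rangle|^2,\qquad
E=\sum_{a,b}\big(\langle B_a,B_b\rangle^2+|[B_a,B_b]|^2\big)-Y^2 .
\]
If $q=1$, then $P=E=0$, and we treat $H$ as a scalar by means of a local unit
normal. The following formulas are standard \cite{Hu,AB,Ba}.

\begin{lemma}\label{evo}
We have $|\nabla h|^2\geqslant\kappa|\nabla H|^2$, or equivalently
$|\nabla\ho|^2\geqslant\frac{2m}{n+2}\cdot\frac{|\nabla H|^2}n$. Along the flow,
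\begin{align}
\langle(\nabla_t-\Delta)\ho,\nu_a\rangle
&=\sum_b\big(\langle B_a,B_b\rangle+v_av_b\big)B_b
  +\sum_b[[B_a,B_b],B_b]-nB_a,\label{evoB}\\
\LL X&=-\tfrac1n|\nabla H|^2+X(S+n)-XP,\label{evoX}\\
\LL Y&=-|\nabla\ho|^2+Y(S-n)+E-XP.\label{evoY}
\end{align}
\end{lemma}

A continuous function $U$ satisfies a differential inequality \emph{in the
barrier sense} if near each point there is a smooth function
$\tilde U\leqslant U$ which equals $U$ at that point and satisfies the inequality
there. Suppose that $\LL U\leqslant C(|U|+|\nabla U|)$ in this sense on each
compact time interval. Then $U$ is a viscosity subsolution, so the weak and
strong maximum principles apply \cite{DL}. Thus $U<0$ and $U\leqslant0$ are both
preserved. Moreover, if $U\leqslant0$ vanishes somewhere at a time $t_0>0$, then
$U\equiv0$ on $M\times[0,t_0]$.

Write $A(s)=\alpha(s^2)$, and parametrize $s\geqslant0$ by
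$s=(m-\rho)/\sqrt\rho$ with $0<\rho\leqslant m$. The product hypersurface with
$|H|=s$ has principal curvatures $\rho^{-1/2}$, of multiplicity $m$, and
$-\rho^{1/2}$. Direct computation gives
\begin{gather}
A=\rho+\frac m\rho=\frac{s^2}m+2+\frac{m-1}m\rho,\qquad
\alpha'(s^2)=\frac{m-\rho^2}{m^2-\rho^2}<\frac1m,\label{A0}\\
A-\frac s2A'=\frac{2m(1+\rho)}{m+\rho},\qquad
\frac12A''=\frac{\rho^2+3m}{(m+\rho)^2}-\frac{2m(m-\rho^2)}{(m+\rho)^3}.
\label{A2}
\end{gather}
The $\rho$-derivative of $\frac12A''$ is $6m(m-1)\rho/(m+\rho)^4$, so $A''$ is
strictly decreasing in $s$. By definition, $\frac12A''=\kappa$ at $s^2=x_0$. The
point $s^2=x_1$ corresponds to $\rho=\sqrt m$, where
$\frac12A''=4/(\sqrt m+1)^2\geqslant\kappa$. Hence
$x_1\leqslant x_*\leqslant x_0$.

For a function $f(s)$ we set
\[
R_f=f^2-nf+2s^2-\tfrac s2f'(f+n)=\big(f-\tfrac s2f'\big)(f+n)-2nf+2s^2 .
\]
From \eqref{A0} and \eqref{A2} we get $R_A=0$.

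\begin{lemma}\label{Gam}
The function $\Gamma$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $\Gamma\leqslant A$, $\Gamma'(0)<0$, $2<\Gamma(0)<n$ and
$\Gamma(s)\leqslant\Gamma(0)+s^2/m$.
\item $R_\Gamma<0$ on $[0,s_*)$ and $R_\Gamma=0$ on $[s_*,\infty)$.
\item $\Gamma(s)\geqslant\gamma(s^2)$, with strict inequality for $s^2<x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the quadratic polynomial in \eqref{defG}.

(i) We have $A''>2\kappa=p''$ on $[0,s_*)$, and $p$ is tangent to $A$ at $s_*$.
So $p<A$ on $[0,s_*)$, and $\Gamma(0)<A(0)=n$. The function $p-s^2/m$ is convex,
and by \eqref{A0} its derivative at $s_*$ is negative. Therefore
$\Gamma-s^2/m$ has negative derivative on all of $[0,\infty)$. Its limit at
infinity is $2$. This gives the remaining claims.

(ii) The polynomial $R_p$ is cubic, with leading coefficient
$\frac12\kappa p'(0)<0$. Moreover,
\[
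R_p(0)=p(0)(p(0)-n)<0,\qquad R_p(s_*)=0,
\]
\[
R_p'(s_*)=\tfrac{s_*}2\big(A''(s_*)-2\kappa\big)\big(A(s_*)+n\big)\geqslant0 .
\]
So $R_p/(s-s_*)$ is a concave quadratic which is positive at $0$ and nonnegative
at $s_*$. It is therefore positive on $[0,s_*)$.

(iii) The function $\alpha''(x)=2m(m-1)(x^2+4mx)^{-3/2}$ is positive and
decreasing. Hence $\beta<\alpha$ and $\beta'>\alpha'$ on $(0,x_0)$. This proves
the claim for $s\geqslant s_*$. It also shows that $p(s)-\beta(s^2)$ has
nonnegative value and nonpositive derivative at $s_*$. On $[0,s_*)$ its second
derivative is $6\alpha''(x_0)(x_0-s^2)>0$, so it is positive there.
\end{proof}

We now turn to the tangent lines. For $\tau>0$ put
\[
\eta=1-\frac K\tau,\qquad\Phi_\tau=(1+\tau)Y-\eta X-n,\qquad
\tau_*=\frac{n-2}2 .
\]
Then
\begin{equation}\label{slope}
1+\tau-m\eta=\frac{(\tau-\tau_*)^2}\tau,\qquad
\Phi_{\tau_*}=\frac n2\Big(S-\frac{|H|^2}m-2\Big).
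\end{equation}
Let $\xi=s^2$ correspond to $\rho\in(0,m)$, and let
$\tau=\frac{(m-1)(m-\rho)}{2m(1+\rho)}$. By \eqref{A0} and \eqref{A2},
\begin{equation}\label{line}
1+\tau=\frac n{\ell_\xi(0)},\qquad
\Phi_\tau=(1+\tau)\big(S-\ell_\xi(|H|^2)\big).
\end{equation}
The map $\xi\mapsto\tau$ is an increasing bijection from $(0,\infty)$ to
$(0,\tau_*)$.

\begin{theorem}\label{presline}
Let $q=1$, $n\geqslant3$ and $\tau(t)=\tau_0e^{2nt}$ with $\tau_0>0$. Then
$\Phi=\Phi_{\tau(t)}$ satisfies
\begin{equation}\label{LPhi}
\LL\Phi\leqslant S\Phi-\tfrac3{10n}|\nabla H|^2 .
\end{equation}
In particular, the conditions $\Phi<0$ and $\Phi\leqslant0$ are preserved.
\end{theorem}

\begin{proof}
By \eqref{evoX} and \eqref{evoY}, the terms of $\LL\Phi$ without derivatives are
\[
(1+\tau)Y(S-n)-\eta X(S+n)+n\tau Y-n(1-\eta)X=S(\Phi+n)-nS=S\Phi .
\]
The other terms are $-(1+\tau)|\nabla\ho|^2+\frac\eta n|\nabla H|^2$. Here
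$|\nabla\ho|^2\geqslant\frac4{5n}|\nabla H|^2$ by Lemma \ref{evo}, and
$\eta\leqslant\frac12(1+\tau)$ by \eqref{slope}.
\end{proof}

For $x_1\leqslant H^2<x_0$ the inequality
$|\nabla h|^2\geqslant\kappa|\nabla H|^2$ is too weak for condition (a). We use
the following refinement, which reduces to it when $\rho=3$.

\begin{lemma}\label{kato}
At a point of a hypersurface where $\ho\neq0$, we have for every
$\rho\geqslant3$
\[
\Big|\frac{\rho+3m}n\nabla H-(\rho-3)\sqrt{\tfrac mn}\,\nabla|\ho|\Big|
\leqslant\sqrt{\rho^2+3m}\;|\nabla h| .
\]
\end{lemma}

\begin{proof}
Let $N=\frac{\rho+3m}ng-(\rho-3)\sqrt{m/n}\;\ho/|\ho|$, and let $e$ be a unit
vector. The $e$-component of the vector on the left is
$\langle\nabla h,e\otimes N\rangle$. By the Codazzi equation we may replace
$e\otimes N$ by its symmetrization, whose squared norm is
$\frac13(|N|^2+2|Ne|^2)$. We have $|N|^2=\rho^2+9m$. From
$|\ho e|\leqslant\sqrt{m/n}\,|\ho|$ we get
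$|Ne|\leqslant\frac{\rho+3m+m(\rho-3)}n=\rho$. The Cauchy--Schwarz inequality
finishes the proof.
\end{proof}

\begin{theorem}\label{presG}
Let $q=1$, $n\geqslant3$ and $U=S-\Gamma(|H|)$. In the barrier sense,
\begin{equation}\label{LU}
\begin{split}
\LL U\leqslant{}&SU+C|U|+C\chi|\nabla h|\big(|\nabla U|+|U||\nabla h|\big)\\
&-c(|H|)|\nabla H|^2+R_\Gamma(|H|).
\end{split}
\end{equation}
Here $C=C(n)$, $\chi$ is the indicator function of $\{H^2\leqslant x_0\}$, and
$c$ is a nonnegative function which is positive on $(s_*,\infty)$. In
particular, the conditions $U<0$ and $U\leqslant0$ are preserved.
\end{theorem}

\begin{proof}
Choose the normal so that $H\geqslant0$ at the given point. Let $f=p$ if $H<s_*$
there, and $f=A$ otherwise. By Lemma \ref{Gam} (i), $f(H)\geqslant\Gamma(|H|)$
nearby, including when $H=0$ or $H=s_*$ at the point. So $S-f(H)$ is a barrier,
which we again denote by $U$. Lemma \ref{evo} gives
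\begin{equation}\label{exact}
\LL U=-|\nabla h|^2+\tfrac12f''|\nabla H|^2
+\big(S+f-\tfrac H2f'-n\big)U+R_f(H).
\end{equation}
The quantity $f-\frac H2f'$ is bounded by \eqref{A2}. If
$\frac12f''\leqslant\kappa$, then \eqref{LU} holds with $c=\kappa-\frac12f''$.
We use this except when $n\geqslant10$ and $x_1\leqslant H^2\leqslant x_0$.

In that case $f=A$, and the parameter $\rho$ of $s=H$ satisfies
$3\leqslant\rho\leqslant\sqrt m$. Indeed, \eqref{A2} gives
$\frac12A''\leqslant\kappa$ at $\rho=3$ when $m\geqslant9$. Let
$\phi(s)=\sqrt{A(s)-s^2/n}$. Then
\[
\phi=\sqrt{\tfrac mn}\,\frac{1+\rho}{\sqrt\rho}>1,\qquad
\phi'=\sqrt{\tfrac mn}\,\frac{1-\rho}{m+\rho},
\]
\[
\frac{\rho+3m}n-(\rho-3)\sqrt{\tfrac mn}\,\phi'=\frac{\rho^2+3m}{m+\rho}.
\]
Suppose that $\ho\neq0$, and put $\zeta=|\ho|-\phi(H)=U/(|\ho|+\phi(H))$. Lemma
\ref{kato} yields
\[
\frac{\sqrt{\rho^2+3m}}{m+\rho}|\nabla H|\leqslant|\nabla h|+C|\nabla\zeta| .
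\]
The two expressions for $\zeta$ give $|\nabla\zeta|\leqslant C|\nabla h|$ and
$|\nabla\zeta|\leqslant C(|\nabla U|+|U||\nabla h|)$. Squaring, we obtain
\[
\frac{\rho^2+3m}{(m+\rho)^2}|\nabla H|^2
\leqslant|\nabla h|^2+C|\nabla h|\big(|\nabla U|+|U||\nabla h|\big).
\]
For large $C$ this also holds where $\ho=0$, because $|U|=\phi^2>1$ there. By
\eqref{A2} and \eqref{exact}, we get \eqref{LU} with
$c=2m(m-\rho^2)/(m+\rho)^3$.
\end{proof}

\section{Preservation of curvature pinching in arbitrary codimension}

In this section $n\geqslant15$, so that $K\geqslant3$. Fix a point and a unit
vector $e_1$ with $|\ho(e_1,e_1)|=\|\ho\|$. Write $\ho(e_1,e_1)=\lambda_1\nu$,
where $\lambda_1=\|\ho\|$ and $|\nu|=1$. By maximality, $e_1$ belongs to an
orthonormal eigenbasis $\{e_j\}$ of $\langle\ho,\nu\rangle$, and the eigenvalues
satisfy $|\lambda_j|\leqslant\lambda_1$. Let $\vartheta$ be the angle between
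$\nu$ and $\nu_H$, and put
\[
G=Y-Z,\qquad Q=Y-\sum_j\lambda_j^2,\qquad Q_1=2\sum_{j>1}|\ho(e_1,e_j)|^2 .
\]
Define $w\geqslant0$ by $w^2=\sum_{j>1}(\lambda_j+\lambda_1/m)^2$. Then
\[
\sum_j\lambda_j^2=Z+w^2,\qquad G=w^2+Q,\qquad Q_1\leqslant Q\leqslant G .
\]

\begin{lemma}\label{alg}
We have
\begin{enumerate}[\upshape(i)]
\item $E\leqslant YG$,
\item $E\leqslant P(Y+2Z)$,
\item $Q_1\leqslant P+Y\sin^2\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any normal frame. Let $Y'=\sum_{a>1}|B_a|^2$, and let $d$ be the difference
between the largest and the smallest eigenvalue of $B_1$. Diagonalizing $B_1$ and
separating the diagonal and off-diagonal entries of $B_a$, we find
\[
\langle B_1,B_a\rangle^2+|[B_1,B_a]|^2\leqslant\max\{|B_1|^2,d^2\}\,|B_a|^2 .
\]
The Li--Li inequality for symmetric matrices \cite{LiLi} states that
\[
\sum_{a,b>1}\big(\langle B_a,B_b\rangle^2+|[B_a,B_b]|^2\big)
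\leqslant\tfrac32Y'^2 .
\]
Together these give
\begin{equation}\label{Ebound}
E\leqslant2Y'\max\{d^2-|B_1|^2,0\}+\tfrac12Y'^2 .
\end{equation}

(i) Take $\nu_1=\nu$, so that $Y'=Q$. The $m$ numbers $\lambda_j+\lambda_1/m$,
$j>1$, have sum zero. Hence $d\leqslant\sqrt{nZ/m}+\sqrt{(m-1)/m}\;w$, and
$d^2-|B_1|^2\leqslant Z/m+2w\sqrt Z$. Since $2Q/m\leqslant G/7$, inequality
\eqref{Ebound} gives
\[
YG-E\geqslant\tfrac67GZ-4Qw\sqrt Z+G^2-\tfrac12Q^2 .
\]
If $G=0$, the right side vanishes. Otherwise put $u=Q/G\in[0,1]$. As a quadratic
in $\sqrt Z$, the right side is nonnegative provided that
$4u^2(1-u)\leqslant\frac67(1-\frac12u^2)$. This holds because
\[
u^2\big(\tfrac{31}7-4u\big)\leqslant u^2\big(\tfrac92-4u\big)
\leqslant\tfrac{27}{32}<\tfrac67 .
\]

(ii) Take $\nu_1=\nu_H$, so that $Y'=P$. We have $d^2\leqslant2|B_1|^2$ and
$d^2\leqslant4\|\ho\|^2\leqslant4Z$. Averaging with weights $\frac34$ and
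$\frac14$ gives $d^2-|B_1|^2\leqslant\frac12|B_1|^2+Z$. Now apply
\eqref{Ebound} and $|B_1|^2+P=Y$.

(iii) For $j>1$ the vector $\ho(e_1,e_j)$ is orthogonal to $\nu$. So its
component along $\nu_H$ has length at most $|\ho(e_1,e_j)|\sin\vartheta$. The
components orthogonal to $\nu_H$ contribute at most $P$ to $Q_1$. Thus
$Q_1\leqslant P+Q_1\sin^2\vartheta$.
\end{proof}

\begin{theorem}\label{preshigh}
Let $n\geqslant15$, $\tau(t)=\tau_0e^{2nt}$ with $\tau_0\geqslant1$, and
$\eta=1-K/\tau$. Then the condition
\[
\Psi:=2Y+(\tau-1)Z-\eta X-n<0
\]
is preserved along the flow.
\end{theorem}

\begin{proof}
Extend $e_1$ by parallel transport, first in time and then along radial
geodesics. Then $\nabla_te_1$, $\nabla e_1$ and $\Delta e_1$ vanish at the given
point, and $\frac nm|\ho(e_1,e_1)|^2$ is a barrier for $Z$. Take $\nu_1=\nu$, so
that $(B_b)_{11}=0$ for $b>1$. For $a=1$, the $(1,1)$ entry of \eqref{evoB} is
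\[
\big(|B_1|^2+X\cos^2\vartheta-n\big)\lambda_1
+2\sum_{b>1,\,j>1}(\lambda_1-\lambda_j)(B_b)_{1j}^2 .
\]
The last term is at most $2\lambda_1Q_1$, and $|B_1|^2+Q_1\leqslant Y$. Dropping
a nonpositive gradient term, we get in the barrier sense
\begin{equation}\label{evoZ}
\LL Z\leqslant Z\big(S-n+Q_1-X\sin^2\vartheta\big).
\end{equation}

We combine \eqref{evoX}, \eqref{evoY} and \eqref{evoZ}. The gradient terms
$-2|\nabla\ho|^2+\frac\eta n|\nabla H|^2$ are nonpositive, since $\eta<1$. Also,
\[
\big(2Y+(\tau-1)Z\big)(S-n)-\eta X(S+n)+n\tau Z-n(1-\eta)X=S\Psi-nG .
\]
With $J=2E+(\tau-1)ZQ_1$, it follows that
\begin{equation}\label{LPsi}
\LL\Psi\leqslant S\Psi-nG+J-X\big[(2-\eta)P+(\tau-1)Z\sin^2\vartheta\big].
\end{equation}

Let $D=2Y+(\tau-1)Z=\Psi+n+\eta X$. Put $\Theta=\max\{J,0\}/D$ if $D>0$. If
$D=0$, then $J=0$ and we put $\Theta=0$. By Lemma \ref{alg} (i) and
$Q_1\leqslant G$, we have $0\leqslant\Theta\leqslant G$. Hence
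\begin{equation}\label{J}
J\leqslant\Theta D\leqslant\Theta\Psi+nG+\eta\Theta X .
\end{equation}
We claim that
\begin{equation}\label{claim}
\eta\Theta\leqslant(2-\eta)P+(\tau-1)Z\sin^2\vartheta .
\end{equation}
This is clear for $\eta\leqslant0$, so let $0<\eta<1$. Parts (ii) and (iii) of
Lemma \ref{alg} give $J\leqslant P(D+4Z)+(\tau-1)ZY\sin^2\vartheta$. As
$D\geqslant\tau Z$ and $D\geqslant Y$, we get
\[
\Theta\leqslant\Big(1+\frac4\tau\Big)P+(\tau-1)Z\sin^2\vartheta .
\]
Now \eqref{claim} follows from $\eta(1+4/\tau)\leqslant\eta+2K/\tau=2-\eta$.

Inequalities \eqref{LPsi}--\eqref{claim} give
$\LL\Psi\leqslant(S+\Theta)\Psi$, where $0\leqslant\Theta\leqslant S$. The
maximum principle completes the proof.
\end{proof}

\section{A gradient estimate}

From here on, $C$ denotes constants which may depend on the flow, but not on the
point or the time.

\begin{theorem}\label{grad}
Let $n\geqslant3$, and suppose that $Y\leqslant\frac12X+C$ on $M\times[0,T)$.
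Then for each $k\geqslant1$ there is a constant $C_k$ such that
$|\nabla^kh|^2\leqslant C_k(1+S)^{k+1}$ on $M\times[0,T)$.
\end{theorem}

\begin{proof}
Fix $\kappa'\in(\frac3{2n},\kappa)$. If $C'$ is large, then
$\omega=\kappa'|H|^2-S+C'$ is at least $1$ and is comparable to $1+S$. By Lemma
\ref{evo}, with $c=1-\kappa'/\kappa>0$,
\begin{equation}\label{omega}
c|\nabla h|^2-C\omega^2\leqslant\LL\omega\leqslant|\nabla h|^2+C\omega^2 .
\end{equation}
We also use the standard inequality \cite{Hu,AB,Ba}
\begin{equation}\label{higher}
\LL|\nabla^kh|^2\leqslant-|\nabla^{k+1}h|^2+C|\nabla^kh|
\Big(|\nabla^kh|+\sum_{i+j+l=k}|\nabla^ih||\nabla^jh||\nabla^lh|\Big).
\end{equation}
For $k=1$ it gives $\LL|\nabla h|\leqslant C\omega|\nabla h|$ where
$\nabla h\neq0$. At a positive spatial maximum of $v=|\nabla h|/\omega$ we
therefore have $\LL v\leqslant\omega v(C-cv^2)$. So $v$ is bounded, which is the
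case $k=1$.

It follows that $|\nabla\omega|\leqslant C\omega^{3/2}$ and, by \eqref{omega},
$|\LL\omega|\leqslant C\omega^2$. Put $u_j=|\nabla^jh|^2/\omega^{j+1}$, and
suppose that $u_1,\dots,u_{k-1}$ are bounded, where $k\geqslant2$. We apply
\eqref{higher}, and use Young's inequality on the term
$\langle\nabla|\nabla^jh|^2,\nabla\omega^{-j-1}\rangle$. This gives a constant
$C''$ such that
\[
\LL u_j\leqslant\omega\big(-\tfrac12u_{j+1}+C''(u_j+1)\big),\qquad j=k-1,\ k .
\]
Hence $u=u_k+2(C''+1)u_{k-1}$ satisfies $\LL u\leqslant\omega(C-u)$, and so $u$
is bounded.
\end{proof}

\section{An estimate for the traceless second fundamental form}

The next theorem shows that a finite time singularity is round as soon as
cylinders are excluded by a definite amount.

\begin{theorem}\label{round}
Let $T<\infty$. Suppose that for some $\delta\in(0,1)$ one of the following holds
for all $t$ close to $T$:
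\begin{enumerate}[\upshape(i)]
\item $q=1$, $n\geqslant3$ and $mY\leqslant(1-\delta)X+C$;
\item $n\geqslant15$ and $\max\{mZ,\,2Y+2Z\}\leqslant(1-\delta)X+C$.
\end{enumerate}
Then for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$Y\leqslant\varepsilon X+C_\varepsilon$, and the flow converges to a round point.
\end{theorem}

\begin{proof}
After enlarging $C$, the hypothesis holds on all of $[0,T)$. In both cases
$Y\leqslant\frac12X+C$, so Theorem \ref{grad} applies. Since $T<\infty$, the
function $S$ is unbounded \cite{Hu,Ba}, and hence so is $X$. Let
\[
\theta=\lim_{L\to\infty}\sup\{Y/X:X\geqslant L\}\in[0,\tfrac12].
\]
To prove the estimate we show that $\theta=0$.

Choose points $(p_i,t_i)$ at which $X\to\infty$ and $Y/X\to\theta$. Rescale
parabolically so that $X(p_i,t_i)=1$. Theorem \ref{grad} gives
$|\nabla S|\leqslant C(1+S)^{3/2}$ and $|\partial_tS|\leqslant C(1+S)^2$ before
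rescaling. Hence, on an intrinsic backward parabolic neighborhood of fixed size,
the rescaled $X$ stays between two positive constants, and all derivatives of $h$
are bounded. A subsequence converges smoothly to a mean curvature flow of a ball
in $\mathbb R^{n+q}$. On the limit, $X>0$ and the hypothesis holds with $C=0$.
Also $W=Y-\theta X\leqslant0$, with equality at the center at the final time.

The Euclidean versions of \eqref{evoX} and \eqref{evoY} give
\[
\LL W=-|\nabla\ho|^2+\tfrac\theta n|\nabla H|^2+SW+E-(1-\theta)XP .
\]
In case (i), $E=P=0$. In case (ii), Lemma \ref{alg} (ii) gives
$E\leqslant P((1-\delta)X-Y)$. As $\theta<\frac{2m}{n+2}$, in both cases there is
$c>0$ with
\[
\LL W\leqslant(S-P)W-\delta XP-c|\nabla h|^2 .
\]
By the strong maximum principle $W\equiv0$, and then $P\equiv0$ and
$\nabla h\equiv0$.

Thus $h=\hat h\,\nu_H$ for a parallel symmetric tensor $\hat h$. Its eigenvalues
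satisfy
\[
\mu_j\geqslant\frac{|H|}n-\|\ho\|=\frac{\sqrt X-\sqrt{mZ}}{\sqrt n}>0 .
\]
The Ricci identity for $\hat h$ and the Gauss equation give
$(\mu_i-\mu_j)\mu_i\mu_j=0$. So the limit is umbilical, and $\theta=0$.

Next choose times $t_i\to T$ with $\max_{M_{t_i}}S\to\infty$. Rescale $M_{t_i}$
about a maximum point of $S$ so that this maximum becomes $1$. By Theorem
\ref{grad}, a subsequence converges in the pointed smooth sense to a complete
immersed submanifold of $\mathbb R^{n+q}$. It is totally umbilical by the estimate
just proved, and it has $S=1$ at one point. It is therefore a round sphere. Since
this limit is compact and $M$ is connected, the convergence is global. Hence
$S<|H|^2/m$ on all of $M_{t_i}$ for large $i$, and Theorem \ref{HB} applies.
\end{proof}

\section{Convergence under strict pinching conditions}

\begin{proof}[Proof of Theorem \ref{main} \textup{(b)}]
By \eqref{line}, $\Phi_{\tau_0}<0$ on $M_0$ for some $\tau_0\in(0,\tau_*)$. Let
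$T_*$ be the time at which $\tau(t)=\tau_0e^{2nt}$ reaches $\tau_*$. The initial
inequality survives a small change of $\tau_0$, so we may assume $T_*\neq T$. By
Theorem \ref{presline}, $\Phi_{\tau(t)}<0$ on $[0,T)$.

If $T>T_*$, then \eqref{slope} shows that $M_{T_*}$ satisfies the hypothesis of
Theorem \ref{HB}. If $T<T_*$, then \eqref{slope} gives $\delta\in(0,1)$ with
$m\eta\leqslant(1-\delta)(1+\tau)$ on $[0,T]$. Hence
$mY\leqslant(1-\delta)X+mn$, and Theorem \ref{round} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(a)}]
By Theorem \ref{presG}, $U=S-\Gamma(|H|)<0$ on $[0,T)$. Put
$b=\Gamma(0)\in(2,n)$. Lemma \ref{Gam} (i) gives
\begin{equation}\label{rough}
Y\leqslant b+X/m,\qquad S\leqslant b+nX/m .
\end{equation}

Suppose first that $T<\infty$. By Theorem \ref{grad}, the factor $\chi|\nabla h|$
in \eqref{LU} is bounded on $M\times[0,T)$. Let
$V=U+\varepsilon e^{-2\Lambda t}(1+H^2)$, where $\varepsilon>0$ is so small that
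$V<0$ at $t=0$. At a first zero of $V$, put
$\varepsilon'=\varepsilon e^{-2\Lambda t}$. There the barrier for $U$ satisfies
$U=-\varepsilon'(1+H^2)$ and $|\nabla U|=2\varepsilon'|H||\nabla H|$. From
\eqref{LU} and \eqref{evoX} we get
\[
0\leqslant\LL V\leqslant
\varepsilon'\big[(C-S-\Lambda)(1+H^2)+H^2(S+n)\big],
\]
with $C$ independent of $\Lambda$. This is impossible if $\Lambda>C+n$. For such
$\Lambda$ we obtain $S\leqslant b+H^2/m-\varepsilon e^{-2\Lambda T}H^2$, and
Theorem \ref{round} applies.

Suppose now that $T=\infty$. Let $a=2mb/n$ and $f=Y/(X+a)$. By \eqref{rough},
$f\leqslant\frac n{2m}<\frac{2m}{n+2}$. At a spatial maximum of $f$, Lemma
\ref{evo} and \eqref{rough} give
\[
(X+a)\LL f=\LL Y-f\LL X\leqslant f\big(a(S-n)-2nX\big)
\leqslant-(n-b)(X+a)f .
\]
So $f\to0$ uniformly. For large $t$ we then have $Y<2+X/m$, which is the
hypothesis of Theorem \ref{HB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
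Let $\xi$ minimize $\alpha$ on the interval $I=[\min H^2,\max H^2]$. If $\xi>0$,
then $\alpha'(\xi)(x-\xi)\geqslant0$ on $I$. Hence
$\ell_\xi(H^2)\geqslant\alpha(\xi)>|h|^2$. If $\xi=0$, then $I=\{0\}$, because
$\alpha$ is strictly decreasing near $0$. In this case $\max|h|^2<n$, while
$\ell_{\xi'}(0)\to n$ as $\xi'\to0$. So (b) holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Condition \eqref{highcond} says that $\Psi<0$ at $t=0$. If $T<\infty$, we may
increase $\tau_0$ slightly to ensure that $\tau(T)\neq\tau_*$. By Theorem
\ref{preshigh},
\begin{equation}\label{final}
(1+\tau)Z\leqslant2Y+(\tau-1)Z<n+\eta X\qquad\text{on }M\times[0,T).
\end{equation}

If $T=\infty$, we use $Y\leqslant nq\|\ho\|^2=mqZ$ to get
$Y\leqslant mq(n+X)/(1+\tau)$. As $\tau\to\infty$, the hypothesis of Theorem
\ref{HB} holds for large $t$.

If $T<\infty$, then by \eqref{slope} there is $\delta\in(0,1)$ such that
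$m\eta\leqslant(1-\delta)(1+\tau)$ and $\eta\leqslant1-\delta$ for $t$ close to
$T$. So \eqref{final} gives $mZ\leqslant(1-\delta)X+mn$. When $\eta>0$, we have
$\tau>K\geqslant3$, and \eqref{final} gives $2Y+2Z<n+(1-\delta)X$. When
$\eta\leqslant0$, it gives $2Y+2Z\leqslant4Y<2n$. Thus Theorem \ref{round}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
We have $\ell_{x_1}\equiv2\sqrt{n-1}$, which is at most $n/2$ for $n\geqslant15$.
So it suffices to treat the general hypothesis. By \eqref{line}, it says that
$\Phi_{\tau_0}<0$ with $\tau_0\geqslant1$. Hence
$\Psi=\Phi_{\tau_0}-(\tau_0-1)G<0$ initially, and Theorem \ref{high} applies. In
either of its conclusions, $M$ is a smooth covering of a round $n$-sphere, and so
is diffeomorphic to it.
\end{proof}

\section{Weak pinching conditions and sharpness}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $U=S-\Gamma(|H|)$ in case (a), and $U=\Phi_{\tau(t)}$ in case (b). By
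Theorems \ref{presG} and \ref{presline} and the strong maximum principle, either
$U<0$ for all $t>0$, or $U\equiv0$ on some $M\times[0,t_0]$ with $t_0>0$. In the
first case Theorem \ref{main} applies to $M_t$ for small $t>0$.

In the second case, each barrier at a time in $(0,t_0)$ has a local maximum at
its point of contact. There $\nabla U=0$ and $\LL U\geqslant0$. In case (b),
\eqref{LPhi} gives $\nabla H=0$. In case (a), \eqref{LU} and Lemma \ref{Gam} (ii)
give $|H|\geqslant s_*$ everywhere, and $\nabla H=0$ wherever $|H|>s_*$. In both
cases $|H|$ is constant on $M_t$, and by continuity also on $M_0$.

We now apply Theorem \ref{rigid}. The minimal Clifford hypersurfaces are
excluded, since they have $S=n$, whereas $\Gamma(0)<n$ and $\ell_\xi(0)<n$. A
totally umbilical sphere satisfies the conclusion of Theorem \ref{main}. The
remaining hypersurfaces stay products under the flow, with
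$\frac d{dt}r^2=2nr^2-2m$. Since $r^2<m/n$, the radius $r$ reaches $0$ in finite
time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notpres}]
Choose $\rho_0\in(\sqrt m,m)$ with $(m-\rho_0)^2/\rho_0>\xi$, and define
$f_0\in(0,1)$ by $f_0^2/(1-f_0^2)=\rho_0$. Let $I\subset(0,f_0)$ be a closed
interval of positive length on which $u^2/(1-u^2)>\sqrt m$. Take a smooth
function $\psi:[0,f_0]\to[0,2]$ which equals $2$ near $0$ and vanishes exactly on
$I$. Put
\[
k(u)=\exp\Big(-\int_u^{f_0}\frac{\psi(v)}v\,dv\Big),\qquad
\lambda(u)=\sqrt{\frac{k(u)}{u^2}-1}.
\]
Then $\lambda$ is nonincreasing, constant near $0$, and at least $\rho_0^{-1/2}$.
On $I$ we have $\lambda'<0$ and $\lambda^{-2}>\sqrt m$.

Let $f(z)$ solve $\ddot f=-\frac12k'(f)$ with $f(0)=f_0$ and $\dot f(0)=0$. Then
$\dot f^2=1-k(f)$, and $f$ reaches $0$ at finite $z$ in both directions. Let
$\dot\varphi=f\lambda(f)/(1-f^2)$, and consider the rotational hypersurface
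\[
(z,y)\mapsto\big(fy,\sqrt{1-f^2}\,e^{i\varphi}\big)
\in\Sp^{n+1}\subset\mathbb R^n\times\mathbb C,\qquad y\in\Sp^{n-1}.
\]
Here $z$ is arclength. The principal curvatures are $\lambda$, of multiplicity
$m$, and $\mu=\lambda+f\lambda'\leqslant\lambda$. They satisfy
$1+\lambda\mu=k'(f)/(2f)\geqslant0$. Both ends are punctured caps of umbilical
spheres, so the hypersurface closes up smoothly.

We have $H=m\lambda+\mu\geqslant m\lambda-1/\lambda>\sqrt\xi$. Let
$\bar\lambda\geqslant\lambda$ solve $m\bar\lambda-1/\bar\lambda=H$. Then
\[
Y=\tfrac mn(n\lambda-H)^2\leqslant\tfrac mn(n\bar\lambda-H)^2=\alpha(H^2)-X .
\]
So $U=S-A(H)\leqslant0$, with equality exactly where $f\in I$.

Where $f$ lies in the interior of $I$, we have $\Delta U=0$, $\mu=-1/\lambda$ and
$\rho=\lambda^{-2}$. Let $e_1=\partial_z$. Up to permutation of indices, the
nonzero components of $\nabla h$ are $h_{111}=\rho\dot\lambda$ and
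$h_{1jj}=\dot\lambda\neq0$ for $j>1$. Thus
$|\nabla h|^2=(\rho^2+3m)\dot\lambda^2$ and
$|\nabla H|^2=(m+\rho)^2\dot\lambda^2$. By \eqref{exact} and \eqref{A2},
\[
\frac12\partial_tU=\frac{2m(\rho^2-m)}{m+\rho}\dot\lambda^2>0 .
\]
So $U>0$ somewhere at a small positive time, at which $H^2>\xi$ still holds.

Finally, replace $\psi$ by $(1-\varepsilon)\psi+2\varepsilon$. This makes the
initial inequality strict. For small $\varepsilon>0$ the later violation
persists, because the flow depends continuously on its initial value.
\end{proof}

Proposition \ref{notpres} does not disprove Conjecture \ref{conjC}, but it shows
that a proof must allow the hypothesis to fail during the flow. We end with the
question this suggests: if a closed hypersurface of dimension $n\geqslant3$
satisfies $|h|^2<\alpha(H^2)$, must its flow satisfy condition (b) at some later
time? By Theorem \ref{main}, a positive answer would prove Conjecture
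\ref{conjC} for these hypersurfaces.

\end{document}
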